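\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\hgt}{\mathrm{h}}
\newcommand{\ba}{\mathbf{a}}
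\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title[The multivariate Gelfond--Schnirelman method]{The best constant in the multivariate Gelfond--Schnirelman method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound for Chebyshev's function $\psi$ that can be obtained by
integrating polynomials with integer coefficients over unit cubes of arbitrary dimension and
estimating denominators from the Newton polytope. The best constant is the number
$0.99035\ldots$ found by Nair and Chudnovsky, so this method cannot prove the prime number theorem.
In particular, we solve a problem of Pritsker on weighted Vandermonde determinants.
The proof lifts polynomials to binary forms, measures these forms at the real place and at one
large prime, and eliminates the variables one at a time by resultants.
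\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This article concerns polynomials with integer coefficients that are small on a unit cube,
and what they can say about the distribution of primes.
Let $\psi(x):=\log\lcm(1,2,\dots,\lfloor x\rfloor)$, so that the prime number theorem
is the statement $\psi(x)\sim x$. In 1936, Gelfond and Schnirelman observed that a nonzero
polynomial $P\in\Z[x]$ of degree $n$ which is nonnegative on $[0,1]$ satisfies
$\psi(n+1)\geq-\log\int_0^1P$. Gorshkov showed that the resulting bounds $\psi(x)\geq cx$
cannot have $c$ close to $1$, and the optimal $c$ is now known to lie between $0.8611$ and $0.8623$
\cite{NG}. See \cite[Chapter 10]{Mon} and \cite{PriSmall} for this history, and
\cite{BS, QY} for other recent work in one variable.
Following an idea that goes back to Trigub \cite{Tri}, Nair \cite{Nair} and Chudnovsky \cite{Chu}
passed to polynomials in many variables. Using weighted Vandermonde determinants, they proved that
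\begin{equation}\label{E:NC}
\int_1^x\psi(t)\,dt\geq 0.99035\,\frac{x^2}{2}
\end{equation}
for large $x$. Pritsker \cite{Pri, PriETNA} developed their method using weighted potential theory.
He asked whether better weights can bring the constant in \eqref{E:NC} arbitrarily close to $1$,
and he proposed a search among other multivariate polynomials, considering it unlikely that
Vandermonde determinants are optimal \cite[Section 1]{Pri}.
In this article, we show that they are optimal.
\smallskip

Let $P\in\Z[x_1,\dots,x_d]$ be nonzero, and let $\Delta(P)\subset\R^d$ be its
{\em Newton polytope}, the convex hull of the exponent vectors of its monomials.
Writing $a_{[j]}$ for the $j$-th largest coordinate of $\ba\in\R^d$, we put
\[
m_j(P):=\max_{\ba\in\Delta(P)}a_{[j]}
\quad\text{and}\quad
M(P):=\sum_{j=1}^d m_j(P).
\]
The integral of $x^{\ba}$ over $[0,1]^d$ is $\prod_j(a_{[j]}+1)^{-1}$. Hence the denominator of
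the integral of $P$ divides $\prod_j\exp\psi(m_j(P)+1)$. If $P\geq0$ on the cube, we obtain
\begin{equation}\label{E:GS}
\sum_{j=1}^d\psi\big(m_j(P)+1\big)\geq-\log\int_{[0,1]^d}P\,dx.
\end{equation}
By the {\em multivariate Gelfond--Schnirelman method} we mean the family of inequalities \eqref{E:GS}.
Each of them says that a weighted average of $\psi(x)/x$ is at least
\[
\beta(P):=\frac{-\log\int_{[0,1]^d}|P|\,dx}{M(P)+d}.
\]
To reach the prime number theorem in this way, one needs polynomials with $\beta(P)$ tending to $1$.
For $s>0$, let
\begin{equation}\label{E:V}
V(s):=(1+s)^2\log(4+4s)-\tfrac12(1+2s)^2\log(1+2s)+s^2\log s.
\end{equation}
The constant behind \eqref{E:NC} is
\[
B:=\max_{s>0}\frac{V(s)}{2s+\frac32}=0.99035\ldots,
\]
and the maximum is attained at a single point $\sigma=0.3919\ldots$.
Here is our first main result.

\begin{theorem}\label{T:main}
For every $d\geq1$ and every nonzero $P\in\Z[x_1,\dots,x_d]$, we have
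\[
\max_{[0,1]^d}|P|\geq e^{-BM(P)}
\quad\text{and}\quad
\int_{[0,1]^d}|P|\,dx\geq2^{-d}e^{-BM(P)}.
\]
In particular, $\beta(P)<B$. The supremum of $\beta(P)$, over all $d$ and all such $P$ that are
nonnegative on $[0,1]^d$, equals $B$.
\end{theorem}

\noindent Thus every inequality \eqref{E:GS} remains true when $\psi(x)$ is replaced by $Bx$,
and these inequalities cannot imply the prime number theorem.
No symmetry or determinantal structure is assumed, so the theorem covers the multivariate
Vandermonde determinants and the other candidates suggested in \cite{Pri}.
The polynomials that approach the supremum are those of Nair and Chudnovsky; the new
assertion is the upper bound. To our knowledge, no uniform upper bound smaller than $1$ was known,
even for weighted Vandermonde determinants. For bounds on small integer polynomials in terms of the total degree,
we refer to Borwein and Pritsker \cite{BP}.

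\medskip

{\noindent{\bf Pritsker's problem:}} Consider a weight
\begin{equation}\label{E:weight}
w(x)=\prod_{i=1}^k|Q_i(x)|^{\alpha_i},\qquad \alpha:=\sum_{i=1}^k\alpha_i\deg Q_i,
\end{equation}
where the $Q_i\in\Z[x]$ are nonzero and $\alpha_i>0$. Let $c_w$ be the weighted capacity of $[0,1]$,
whose definition is recalled in Section~\ref{S:prelim}. Pritsker \cite[Theorem 1.1]{Pri} proved that
\[
\int_1^x\psi(t)\,dt\geq B(w)\,\frac{x^2}{2}+O(x\log^2x),
\quad\text{where}\quad B(w):=\frac{-2\log c_w}{4\alpha+3}.
\]
From Littlewood's oscillation theorem he deduced that $B(w)<1$ for each fixed $w$.
Problem~1.4 of \cite{Pri} asks for the value of $\sup_wB(w)$ and, if this is less than $1$,
whether it is attained. The next theorem answers both questions. Its proof uses no information
about primes, and so it also supplies the potential-theoretic explanation of the inequality
$B(w)<1$ requested in \cite{Pri}.

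\begin{theorem}\label{T:weights}
Every weight of the form \eqref{E:weight} satisfies $B(w)\leq B$. Equality holds if and only if
$w(x)=(x(1-x))^{\sigma/2}$ on $[0,1]$.
\end{theorem}

We should be precise about the scope of Theorem~\ref{T:main}.
It does not apply to arguments that evaluate an integral in closed form and use its
actual prime factorization; compare \cite{DE} on Chebyshev's method.
Also, \eqref{E:GS} remains valid with $m_j(P)$ replaced by $m_j^\circ(P)$, the
maximum of $a_{[j]}$ over those monomials $x^{\ba}$ that actually occur in $P$.
The two quantities agree when $d=1$. We show in Section~\ref{S:appendix} that they agree asymptotically for the
powers of any fixed polynomial, which is the classical way to use a polynomial of small sup norm.
We have not been able to decide the following.

\begin{question}
Is the supremum in Theorem~\ref{T:main} still equal to $B$ if $\beta(P)$ is defined with
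$m_j^\circ(P)$ in place of $m_j(P)$?
\end{question}

We deduce Theorem~\ref{T:main} from a general principle that carries lower bounds from one variable to
any number of variables. For a measure $\mu$, let $u_\mu(z):=\int\log|z-y|\,d\mu(y)$ and let
$I(\mu):=-\int u_\mu\,d\mu$ be its logarithmic energy.
Throughout, $X,X_1,X_2,\dots$ are independent exponential random variables of mean $1$,
$\bX=(X_1,\dots,X_d)$, and $\E$ denotes expectation.

\begin{theorem}\label{T:transfer}
Let $\mu$ be a probability measure with compact support in $\R$ such that $u_\mu$ is finite and
continuous on $\C$. Suppose that $b>0$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(\mu)\leq\frac32b$;
\item $\int\log|Q|\,d\mu\geq-b\deg Q$ for every nonzero $Q\in\Z[x]$.
\end{enumerate}
Then, for every $d\geq1$ and every nonzero $P\in\Z[x_1,\dots,x_d]$,
\[
\int\log|P|\,d\mu^{\otimes d}\;\geq\;-b\;\E\max_{\ba\in\Delta(P)}\ba\cdot\bX\;\geq\;-bM(P).
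\]
\end{theorem}

The point is that $M(P)$ can be much smaller than the sum of the partial degrees of $P$.
If (i) is an equality, then both inequalities in the conclusion are equalities for every Vandermonde determinant.
Conditions of type (ii) govern the limit distributions of conjugate algebraic numbers, by work of
Smith \cite{Smith} and Orloski--Sardari \cite{OS}; see \cite{BMQS, QY} for extensions.
We do not use those results.
\smallskip

We sketch the proof of Theorem~\ref{T:transfer}. One step uses a discriminant argument, as in the approach of
Levenberg and Londhe \cite{LL} to the equidistribution of algebraic units. They lift a polynomial to a binary form,
lift the Green's functions to a circled set in $\C^2$ of homogeneous capacity one in the sense of
DeMarco \cite{DeM}, and compare the energy of the zeros with the discriminant, which is a nonzero integer.
Our measure $\mu$ lifts to a set of homogeneous capacity $e^{I(\mu)}$, which is too large for this argument.
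We compensate at a large prime $p$, using $p$-adic discs of random radius $e^{bX}$.
These contribute the factor $e^{-3b/2}$, because $\E\max\{X_1,X_2\}=\frac32$, and by (i) the product of the
two capacities is at most one. The discriminant argument then shows that the associated height is almost
nonnegative in one variable. Minkowski's theorem gives a binary form that is small at both places, and
resultants with this form remove the variables one by one.
Finally, the lack of memory of the exponential distribution bounds the $p$-adic contribution by $bM(P)$.
The use of several places at once follows \cite{BR, FRL}, and the elimination step is an elementary
counterpart of the positivity of arithmetic intersection numbers in \cite{Zhang}.

\medskip

{\noindent{\bf Outline of the paper:}} Section~\ref{S:prelim} collects the potential theory that we need
and computes the potentials of a family of measures on $[0,1]$.
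Section~\ref{S:homo} sets up the homogeneous lifts. We prove Theorem~\ref{T:transfer} in
Section~\ref{S:integer}, and Theorems~\ref{T:main} and~\ref{T:weights} in Section~\ref{S:proofs}.
An appendix, Section~\ref{S:appendix}, compares $m_j$ with $m_j^\circ$.

\section{Potential theory in the complex plane}\label{S:prelim}

\subsection{Energy and weighted capacity}
Our reference is \cite{ST}; note that $u_\mu$ is the negative of the potential $U^\mu$ used there.
The first fact we need is that the energy of $\nu-\mu$ is nonnegative.

\begin{result}[{\cite[Lemma I.1.8]{ST}}]\label{R:positive}
If $\mu$ and $\nu$ are compactly supported probability measures on $\C$ with finite energy, then
\[
I(\nu)+2\int u_\mu\,d\nu+I(\mu)\geq0.
\]
\end{result}

For a weight $w$ as in \eqref{E:weight}, the {\em weighted capacity} $c_w$ of $[0,1]$ is defined by
\begin{equation}\label{E:cw}
-\log c_w:=\inf_\nu\Big[I(\nu)-2\int\log w\,d\nu\Big],
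\end{equation}
where $\nu$ runs over the probability measures on $[0,1]$.

\begin{result}[{\cite[Theorem I.1.3]{ST}}]\label{R:frostman}
The infimum in \eqref{E:cw} is attained by a unique measure $\nu$. The function $u_\nu+\log w$ is constant on the
support of $\nu$, outside a set of capacity zero.
\end{result}

\subsection{A family of measures on $[0,1]$}
Fix $s>0$, and put
\[
\kappa:=\sqrt{1+2s},\qquad c:=\frac{\kappa}{2(1+s)},\qquad K_s:=[\tfrac12-c,\tfrac12+c].
\]
Every $z\in\C$ can be written as $z=\frac12+\frac c2(\zeta+\zeta^{-1})$ with $|\zeta|\geq1$, and
$K_s$ corresponds to $|\zeta|=1$. Since $\kappa+\kappa^{-1}=1/c$, the points $1$ and $0$ correspond to
$\zeta=\kappa$ and $\zeta=-\kappa$. Thus $K_s\subset(0,1)$, and
\begin{equation}\label{E:t}
z(1-z)=\frac{c^2\kappa^2}{4}\,(1-\kappa^{-2}\zeta^2)(1-\kappa^{-2}\zeta^{-2}).
\end{equation}
Let $\mu_s$ be the image, under $\theta\mapsto\frac12+c\cos\theta$, of the probability measure on $[0,\pi]$
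with density
\begin{equation}\label{E:density}
\frac1\pi\Big(1-2s\sum_{k\geq1}\kappa^{-2k}\cos2k\theta\Big)
=\frac{(1+s)\sin^2\theta}{\pi\,(\sin^2\theta+s^2\kappa^{-2})}.
\end{equation}
The identity follows by summing the Poisson kernel. Dividing by $c\sin\theta$ and using
$\sin^2\theta+s^2\kappa^{-2}\geq2s\kappa^{-1}\sin\theta$, we get
\begin{equation}\label{E:bounded}
d\mu_s\leq\frac{(1+s)^2}{\pi s}\,dx.
\end{equation}
In particular, $u_{\mu_s}$ is continuous on $\C$. The measure $\mu_s$ is the well-known equilibrium measure for
the weight $(x(1-x))^{s/2}$; see \cite[Corollary 2.4]{Pri}. We verify the required properties directly. With $V$ as in
\eqref{E:V}, define
\begin{align*}
\ell(s)&:=\tfrac12V'(s)=(1+s)\log(4+4s)-(1+2s)\log(1+2s)+s\log s,\\
\lambda(s)&:=(1+s)\log(2+2s)-(s+\tfrac12)\log(1+2s).
\end{align*}

\begin{lemma}\label{L:jacobi}
The function $u=u_{\mu_s}$ has the following properties.
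\begin{enumerate}[label=\textup{(\alph*)}]
\item $u(0)=u(1)=-\ell(s)$.
\item $u(x)+\frac s2\log(x(1-x))\leq s\ell(s)-V(s)$ on $[0,1]$, with equality on $K_s$.
\item $I(\mu_s)=V(s)-2s\ell(s)$.
\item $u(z)\geq\frac12\log|z(1-z)|-\lambda(s)$ for all $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\zeta|>1$ and $y=\frac12+c\cos\theta$, we have
\[
\log|z-y|=\log\frac{c|\zeta|}{2}-2\sum_{m\geq1}\frac{\operatorname{Re}\zeta^{-m}}{m}\cos m\theta.
\]
Integrating against the series in \eqref{E:density} gives
\begin{equation}\label{E:u}
u(z)=\log\frac{c|\zeta|}{2}-s\log|1-\kappa^{-2}\zeta^{-2}|,
\end{equation}
and this extends to $|\zeta|=1$ by continuity. Part (a) follows on taking $\zeta=\pm\kappa$, because
$c\kappa/2=(1+2s)/(4+4s)$ and $1-\kappa^{-4}=s(4+4s)/(1+2s)^2$.
\smallskip

By \eqref{E:t} and \eqref{E:u},
\[
u(z)+\frac s2\log|z(1-z)|=C+\log|\zeta|+\frac s2\log\Big|\frac{1-\kappa^{-2}\zeta^2}{1-\kappa^{-2}\zeta^{-2}}\Big|,
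\]
where
\[
C=\log\frac c2+s\log\frac{c\kappa}2=(s+\tfrac12)\log(1+2s)-(1+s)\log(4+4s)=s\ell(s)-V(s).
\]
The right side equals $C$ when $|\zeta|=1$. A point of $(0,1)\setminus K_s$ has $\zeta=\pm e^t$ with
$0<t<\log\kappa$, and there the right side equals
\[
C+t-s\sum_{k\geq1}\kappa^{-2k}\,\frac{\sinh2kt}{k}\leq C+t\Big(1-2s\sum_{k\geq1}\kappa^{-2k}\Big)=C.
\]
This proves (b). Integrating the equality in (b) against $\mu_s$ and using (a) gives
$-I(\mu_s)-s\ell(s)=s\ell(s)-V(s)$, which is (c).
\smallskip

Finally, \eqref{E:t} and \eqref{E:u} give, for $z\neq0,1$,
\begin{align*}
u(z)-\tfrac12\log|z(1-z)|
&=-(s+\tfrac12)\log|1-\kappa^{-2}\zeta^{-2}|-\tfrac12\log|1-\kappa^2\zeta^{-2}|\\
&\geq-(s+\tfrac12)\log(1+\kappa^{-2})-\tfrac12\log(1+\kappa^2)=-\lambda(s).
\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:sigma}
The function $V(s)/(2s+\frac32)$ attains its maximum $B$ at a unique point $\sigma$, and $0.39<\sigma<0.4$. Moreover,
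\[
\ell(\sigma)=B,\qquad I(\mu_\sigma)=\tfrac32B,\qquad \log2<\lambda(\sigma)<B<1,\qquad d\mu_\sigma\leq2\,dx.
\]
\end{lemma}

\begin{proof}
We have $\ell'(s)=\log\big(4s(1+s)/(1+2s)^2\big)<0$. Put $g(s):=V(s)-(2s+\frac32)\ell(s)$.
Then $g'(s)=-(2s+\frac32)\ell'(s)>0$, and the derivative of $V(s)/(2s+\frac32)$ is $-2g(s)/(2s+\frac32)^2$.
Direct evaluation gives
\[
V(0.39)=2.25801\ldots,\quad \ell(0.39)=0.99108\ldots,
\]
\[
V(0.4)=2.27780\ldots,\quad \ell(0.4)=0.98734\ldots,
\]
so that $g(0.39)<0<g(0.4)$. Hence $g$ has a unique zero $\sigma$, which lies in $(0.39,0.4)$ and is the
point of maximum. The equation $g(\sigma)=0$ gives $B=\ell(\sigma)\in(0.987,0.992)$, and then
$I(\mu_\sigma)=\frac32B$ by Lemma~\ref{L:jacobi}(c).
Since $\lambda'(s)=\log\big((2+2s)/(1+2s)\big)>0$, we have
$\log2=\lambda(0)<\lambda(\sigma)<\lambda(0.4)=0.912\ldots$. The last assertion follows from \eqref{E:bounded}.
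\end{proof}

\section{Homogeneous potential theory}\label{S:homo}

In this section and the next, $\mu$ and $b$ satisfy the hypotheses of Theorem~\ref{T:transfer}.
We write $S$ for the support of $\mu$ and $u$ for $u_\mu$. Since $u(z)=\log|z|+o(1)$ at infinity,
$u$ is bounded below and uniformly continuous on $\C$.
\smallskip

For vectors $\bz=(z_1,z_2)$ and $\bw=(w_1,w_2)$ over any field, let $\bz\wedge\bw:=z_1w_2-z_2w_1$.
We lift $u$ to $\C^2$ by
\[
\varrho_\infty(\bz):=\int\log|z_1-yz_2|\,d\mu(y).
\]
Next, let $L$ be an algebraically closed field with a non-Archimedean absolute value. For $\bz\in L^2$, put
\[
\varrho_L(\bz):=\E\log\max\{|z_1|,\,e^{bX}|z_2|\}.
\]
Both functions increase by $\log|t|$ when $\bz$ is multiplied by a scalar $t\neq0$. We have $\varrho_\infty(z,1)=u(z)$,
and we write
\[
v(z):=\varrho_L(z,1)=\E\max\{\log|z|,\,bX\}.
\]

For $Q=\sum_kq_kx^k\in L[x]$ and $r\in\R$, the Gauss norm $|Q|_r:=\max_k|q_k|e^{kr}$ is multiplicative in $Q$.
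A nonzero binary form $G$ of degree $m\geq1$, over $\C$ or over $L$, factors as
$G(\bz)=\prod_{i=1}^m\bz\wedge\bw_i$. Taking one factor at a time, we see that $Q(x)=G(x,1)$ satisfies, in the respective cases,
\begin{equation}\label{E:mahler}
\int\log|Q|\,d\mu=\sum_{i=1}^m\varrho_\infty(\bw_i),
\qquad
\E\log|Q|_{bX}=\sum_{i=1}^m\varrho_L(\bw_i).
\end{equation}

\subsection{Discriminants and resultants}
If $Q$ has degree $n$, leading coefficient $\lead(Q)$ and zeros $z_1,\dots,z_n$, then
\[
\Disc(Q)=\pm\lead(Q)^{2n-2}\prod_{i\neq k}(z_i-z_k).
\]
If $F$ is a binary form of degree $n$ and $G$ is as above, then
\begin{equation}\label{E:res}
\Res(F,G)=\pm\prod_{i=1}^mF(\bw_i).
\end{equation}
Both are polynomials with integer coefficients in the coefficients of their arguments.
The resultant is homogeneous of degree $n$ in the coefficients of $G$, and it vanishes exactly when $F$ and $G$ have
a common factor.
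\smallskip

The following estimates are finite versions of the capacity bounds mentioned in the introduction.
Part (a) is standard; we use the smoothing argument of \cite{FRL}.

\begin{lemma}\label{L:vdm}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\eps>0$ there is $C_\eps>0$ such that, for all $n$ and all distinct $z_1,\dots,z_n\in\C$,
\[
\sum_{i\neq k}\log|z_i-z_k|\leq2n\sum_iu(z_i)+n^2(I(\mu)+\eps)+C_\eps n.
\]
\item For all $n$ and all distinct $z_1,\dots,z_n\in L$,
\[
\sum_{i\neq k}\log|z_i-z_k|\leq2n\sum_iv(z_i)-\tfrac32bn^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ so that $|u(z)-u(z')|\leq\eps/2$ whenever $|z-z'|\leq\delta$.
Let $\nu_i$ be normalized arc length on the circle $|z-z_i|=\delta$, and let $\nu:=\frac1n\sum_i\nu_i$.
The integral $\int u_{\nu_i}\,d\nu_k$ is at least $\log|z_i-z_k|$ for $i\neq k$, by subharmonicity, and equals
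$\log\delta$ for $i=k$. Therefore, by Result~\ref{R:positive},
\[
\sum_{i\neq k}\log|z_i-z_k|+n\log\delta\leq-n^2I(\nu)\leq2n^2\int u\,d\nu+n^2I(\mu).
\]
Since $n\int u\,d\nu\leq\sum_iu(z_i)+n\eps/2$, we obtain (a) with $C_\eps=\log(1/\delta)$.
\smallskip

For (b), let $t_i:=\log^+|z_i|$. By the ultrametric inequality, the left side is at most
$\sum_{i,k}\max\{t_i,t_k\}$, where the sum includes the diagonal.
For $t\geq0$, put $\Phi(t):=\frac1n\#\{i:t_i\leq t\}$ and $\Phi_0(t):=1-e^{-t/b}$. Then
\[
\frac1{n^2}\sum_{i,k}\max\{t_i,t_k\}=\int_0^\infty(1-\Phi^2)\,dt,\qquad
\frac1n\sum_iv(z_i)=\int_0^\infty(1-\Phi\Phi_0)\,dt,
\]
and $\frac32b=\int_0^\infty(1-\Phi_0^2)\,dt$. The claim follows from
\[
(1-\Phi^2)-2(1-\Phi\Phi_0)+(1-\Phi_0^2)=-(\Phi-\Phi_0)^2\leq0.\qedhere
\]
\end{proof}

\section{Polynomials with integer coefficients in several variables}\label{S:integer}

This section contains the proof of Theorem~\ref{T:transfer}. Let $p$ be a prime. For
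$P=\sum_{\ba}c_{\ba}x^{\ba}\in\Q[x_1,\dots,x_d]$ and $\br\in\R^d$, let
\[
|P|_{\br}:=\max_{\ba}|c_{\ba}|_p\,e^{\ba\cdot\br}.
\]
This Gauss norm extends to a non-Archimedean absolute value on $\Q(x_1,\dots,x_d)$.
For nonzero $P$, we define the {\em height}
\[
\hgt_p(P):=\int\log|P|\,d\mu^{\otimes d}+\E\log|P|_{b\bX}.
\]
Both terms are finite. For the first, this follows by induction on $d$ from the fact that a univariate polynomial $Q$ satisfies
\begin{equation}\label{E:crude}
\int\log|Q|\,d\mu\geq\log|\lead(Q)|-A\deg Q,\qquad A:=\max\{1,-\inf u\}.
\end{equation}
We have $\hgt_p(P_1P_2)=\hgt_p(P_1)+\hgt_p(P_2)$. A nonzero integer constant has nonnegative height, and the constant $p$
has height $0$. The height does not change if $P$ is regarded as a polynomial in additional variables.
\smallskip

We begin with one variable. The last case in the proof is the discriminant argument of \cite{LL}, carried out at two places.

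\begin{lemma}\label{L:one}
Let $\eps>0$. If $p$ is a sufficiently large prime, then $\hgt_p(Q)\geq-\eps\deg Q$ for every nonzero $Q\in\Z[x]$.
\end{lemma}

\begin{proof}
Assume that $\log p\geq AC_\eps/\eps$. By additivity, we may suppose that $Q$ is primitive and irreducible, of degree $n\geq1$.
Let $q:=\lead(Q)$.
\smallskip

If $p\nmid q$, then $|Q|_r\geq e^{nr}$, so $\E\log|Q|_{bX}\geq bn$. Thus $\hgt_p(Q)\geq0$ by hypothesis (ii).
If $p\mid q$, we use that $|Q|_r\geq1$ for $r\geq0$, since $Q$ is primitive. By \eqref{E:crude}, we get
$\hgt_p(Q)\geq\log p-An$, and this is nonnegative when $n\leq C_\eps/\eps$.
\smallskip

It remains to treat $n>C_\eps/\eps$. Let $z_1,\dots,z_n$ be the zeros of $Q$ in $\C$, and let $z_1',\dots,z_n'$ be its
zeros in $L=\overline{\Q}_p$. By \eqref{E:mahler},
\[
\hgt_p(Q)=\log(|q|\,|q|_p)+\sum_iu(z_i)+\sum_iv(z_i').
\]
Since $q$ and $D:=\Disc(Q)$ are nonzero integers, $|q|\,|q|_p\geq1$ and $|D|\,|D|_p\geq1$. Lemma~\ref{L:vdm} now gives
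\begin{align*}
0&\leq(2n-2)\log(|q|\,|q|_p)+\sum_{i\neq k}\log|z_i-z_k|+\sum_{i\neq k}\log|z_i'-z_k'|_p\\
&\leq2n\,\hgt_p(Q)+n^2\big(I(\mu)-\tfrac32b+\eps\big)+C_\eps n.
\end{align*}
By hypothesis (i), $\hgt_p(Q)\geq-\frac12(\eps n+C_\eps)\geq-\eps n$.
\end{proof}

Next we construct the form used for elimination. This is the classical Hilbert--Fekete argument with a weight,
applied to a lattice that encodes the condition at $p$.

\begin{lemma}\label{L:form}
Let $p$ be a prime and let $\eps>0$. There is a nonzero binary form $F$ of some degree $n\geq1$, with coefficients in
$\Z[1/p]$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\log|F(\bz)|\leq n\varrho_\infty(\bz)+\eps n$ for all $\bz\in\C^2$;
\item $\log|F(\bz)|\leq n\varrho_L(\bz)$ for all $\bz\in L^2$, whenever $L$ is an algebraically closed valued field extending $(\Q,|\cdot|_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
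Write $F(\bz)=\sum_{k=0}^nf_kz_1^kz_2^{n-k}$ and $f(x):=F(x,1)$. The implied constants below do not depend on $n$.
\smallskip

For $\theta\in[0,1]$, the event $X<-\log(1-\theta)$ has probability $\theta$, and the integral of $X$ over its complement is
\[
\varphi(\theta):=(1-\theta)\big(1-\log(1-\theta)\big),\qquad\varphi(1):=0.
\]
In the definition of $\varrho_L$, use the first entry of the maximum on this event and the second entry on its complement.
With $\theta=k/n$, this gives
\[
n\varrho_L(\bz)\geq\log|z_1^kz_2^{n-k}|+nb\,\varphi(k/n).
\]
Hence (b) holds provided that
\begin{equation}\label{E:lattice}
f_k\in p^{-e_k}\Z,\qquad e_k:=\Big\lfloor\frac{nb\,\varphi(k/n)}{\log p}\Big\rfloor\qquad(0\leq k\leq n).
\end{equation}
The function $\varphi$ is decreasing and $\int_0^1\varphi=\frac34$. So the lattice in $\R^{n+1}$ defined by \eqref{E:lattice} has covolume
\[
\Lambda\leq\exp\big(-\tfrac34bn^2+O(n)\big).
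\]

Choose $y_0,\dots,y_n\in S$ that maximize
\[
W:=\prod_{i<k}|y_i-y_k|\prod_ie^{-nu(y_i)}.
\]
The set $S$ is infinite because $u$ is finite, so $W>0$. Lemma~\ref{L:vdm}(a), applied to these $n+1$ points, gives
$\log W\leq\frac12n^2(I(\mu)+\eps)+O(n)$. By hypothesis (i),
\[
t:=(W\Lambda)^{1/(n+1)}\leq\exp\big(\tfrac12\eps n+O(1)\big).
\]
The inequalities $|f(y_i)|e^{-nu(y_i)}\leq t$, $0\leq i\leq n$, define a compact symmetric convex body of volume
$(2t)^{n+1}/W=2^{n+1}\Lambda$ in the space of coefficients. By Minkowski's theorem, it contains a nonzero $f$ satisfying \eqref{E:lattice}.
\smallskip

Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials for the nodes $y_i$. The maximality of $W$ implies that
$|\ell_i(y)|e^{-nu(y)}\leq e^{-nu(y_i)}$ for $y\in S$. Therefore, if $n$ is large,
\[
|f(y)|e^{-nu(y)}\leq(n+1)t\leq e^{\eps n}\qquad(y\in S).
\]
The function $\log|f|-nu$ is upper semicontinuous on $\C$, subharmonic outside $S$, and bounded above near infinity.
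By the maximum principle, it is at most $\eps n$ on all of $\C$. This is (a) for $z_2=1$, and the general case follows by
homogeneity and continuity.
\end{proof}

\begin{lemma}\label{L:many}
Let $\eps>0$ and let $p$ be as in Lemma~\ref{L:one}. Every nonzero polynomial $P\in\Z[1/p][x_1,\dots,x_d]$ satisfies
\[
\hgt_p(P)\geq-\eps\sum_{j=1}^d\deg_{x_j}P.
\]
\end{lemma}

\begin{proof}
Both sides are additive under products and are unchanged when $P$ is multiplied by $p$.
So the case $d=1$ is Lemma~\ref{L:one}. Let $d\geq2$, assume the result for $d-1$ variables, and write $x'=(x_1,\dots,x_{d-1})$.
We may suppose that $P$ is irreducible in $\Z[x',x_d]$. We may also suppose that $P$ involves both $x_d$ and some other variable, since the
remaining cases are already known.
\smallskip

Let $m:=\deg_{x_d}P$, and lift $P$ to the binary form $G(\bz):=z_2^mP(x',z_1/z_2)$ with coefficients in $\Z[x']$.
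Take $F$, of degree $n$, from Lemma~\ref{L:form}, and put
\[
R:=\Res(F,G)\in\Z[1/p][x'].
\]
We claim that $R\neq0$. By Gauss's lemma, $G$ is irreducible over $\Q(x')$. If $R=0$, then $G$ divides $F$ over this field, and
Gauss's lemma shows that $P$ divides $F(x_d,1)$ in $\Q[x',x_d]$. This is impossible because $P$ depends on $x'$.
Moreover, $\deg_{x_j}R\leq n\deg_{x_j}P$ for $j<d$. Thus the induction hypothesis gives
\begin{equation}\label{E:lower}
\hgt_p(R)\geq-\eps n\sum_{j<d}\deg_{x_j}P.
\end{equation}

We now bound $\hgt_p(R)$ from above. First specialize $x'$ to a point of $S^{d-1}$. If the specialized form $G$ is nonzero, factor it over $\C$.
By \eqref{E:res}, Lemma~\ref{L:form}(a) and \eqref{E:mahler},
\begin{equation}\label{E:arch}
\log|R(x')|\leq n\int\log|P(x',y)|\,d\mu(y)+\eps nm.
\end{equation}
If the specialized form is zero, both sides are $-\infty$.
\smallskip

Next fix $\br'\in\R^{d-1}$. Let $L$ be an algebraic closure of $\Q(x')$, equipped with an extension of the absolute value $|\cdot|_{\br'}$.
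Regarded as an element of $L[x_d]$, the polynomial $P$ has Gauss norm $|P|_r=|P|_{(\br',r)}$.
Factoring $G$ over $L$ and using \eqref{E:res}, Lemma~\ref{L:form}(b) and \eqref{E:mahler}, we get
\begin{equation}\label{E:nonarch}
\log|R|_{\br'}\leq n\,\E\log|P|_{(\br',\,bX_d)}.
\end{equation}
Integrate \eqref{E:arch} against $\mu^{\otimes(d-1)}$, average \eqref{E:nonarch} over $\br'=b(X_1,\dots,X_{d-1})$, and add. This yields
$\hgt_p(R)\leq n\,\hgt_p(P)+\eps nm$. Comparison with \eqref{E:lower} completes the induction.
\end{proof}

The last lemma relates the random radii to the denominators in \eqref{E:GS}. Lack of memory is used in a similar way by
Dyer, Frieze and McDiarmid \cite{DFM} in their bound for linear programs with random costs.

\begin{lemma}\label{L:exp}
Let $\Delta\subset[0,\infty)^d$ be nonempty, compact and convex, and let $m_j:=\max_{\ba\in\Delta}a_{[j]}$. Then
\[
\E\max_{\ba\in\Delta}\ba\cdot\bX\leq m_1+\dots+m_d.
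\]
\end{lemma}

\begin{proof}
For $T\subset\{1,\dots,d\}$, let $e(T):=\E\max_{\ba\in\Delta}\sum_{i\in T}a_iX_i$.
We show by induction on $j=\#T$ that $e(T)\leq m_1+\dots+m_j$. This is clear for $j=0$, so let $j\geq1$.
\smallskip

Every $\ba\in\Delta$ satisfies $\min_{i\in T}a_i\leq a_{[j]}\leq m_j$. Since $\Delta$ is compact and convex, the minimax theorem
provides a probability vector $(t_i)_{i\in T}$ such that
\[
\sum_{i\in T}t_ia_i\leq m_j\qquad\text{for all }\ba\in\Delta.
\]
Let $\tau:=\min\{X_i/t_i:i\in T,\ t_i>0\}$. Almost surely the minimum is attained at a single index $\iota$.
Put $Y_i:=X_i-\tau t_i$, so that $Y_\iota=0$. On the event $\iota=k$, the variables $\tau$ and $(Y_i)_{i\in T\setminus\{k\}}$ have joint density
\[
t_k\,e^{-t_k\tau}\prod_{i\in T\setminus\{k\}}e^{-(t_i\tau+y_i)}=t_k\,e^{-\tau}\prod_{i\in T\setminus\{k\}}e^{-y_i}
\]
on the positive orthant. Hence $\E\tau=1$ and, conditionally on $\iota$, the remaining $Y_i$ are independent exponential variables of mean $1$.
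Taking expectations in
\[
\max_{\ba\in\Delta}\sum_{i\in T}a_iX_i\leq\tau m_j+\max_{\ba\in\Delta}\sum_{i\in T\setminus\{\iota\}}a_iY_i,
\]
we obtain $e(T)\leq m_j+\sum_{k\in T}t_k\,e(T\setminus\{k\})\leq m_j+(m_1+\dots+m_{j-1})$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:transfer}]
Let $P\in\Z[x_1,\dots,x_d]$ be nonzero. For every prime $p$ and every $\br$, we have
$\log|P|_{\br}\leq\max_{\ba\in\Delta(P)}\ba\cdot\br$. Given $\eps>0$, choose $p$ as in Lemma~\ref{L:one}. By Lemma~\ref{L:many},
\[
\int\log|P|\,d\mu^{\otimes d}+b\,\E\max_{\ba\in\Delta(P)}\ba\cdot\bX\geq\hgt_p(P)\geq-\eps\sum_{j=1}^d\deg_{x_j}P.
\]
The left side does not depend on $p$ or $\eps$, so it is nonnegative. This is the first inequality of the theorem, and the second is
Lemma~\ref{L:exp}.
\end{proof}

\begin{remark}\label{R:vdm}
Let $P=\prod_{i<k}(x_i-x_k)$. The exponent vectors of $P$ are the permutations of $(0,1,\dots,d-1)$.
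The $j$ largest coordinates of a point of $\Delta(P)$ therefore have average at most $d-\frac{j+1}2$, and averaging over
permutations produces a point at which they all take this value. Hence $m_j(P)=d-\frac{j+1}2$ and $M(P)=\frac32\binom d2$.
On the other hand, $\int\log|P|\,d\mu^{\otimes d}=-\binom d2I(\mu)$. So hypothesis (i) is necessary in Theorem~\ref{T:transfer}, and the
conclusion is sharp when (i) is an equality.
\end{remark}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:weights}}\label{S:proofs}

From now on, $\mu:=\mu_\sigma$ and $u:=u_\mu$. We wish to apply Theorem~\ref{T:transfer} with $b=B$.
Hypothesis (i) holds with equality by Lemma~\ref{L:sigma}: it is exactly the condition for $\sigma$ to be the optimal parameter.
To check hypothesis (ii), we use the integrality of $Q(0)Q(1)$, much as the height in \cite{LL} uses the two extreme coefficients.
This is an instance of the method of auxiliary functions \cite{Smyth}; related arguments bound the univariate constant in \cite{PriSmall, NG}.

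\begin{lemma}\label{L:hyp}
Every nonzero $Q\in\Z[x]$ satisfies $\int\log|Q|\,d\mu\geq-B\deg Q$. Equality holds if and only if $Q=\pm x^i(1-x)^k$ for some $i,k\geq0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:jacobi}(a) and~\ref{L:sigma}, equality holds for $x$ and for $1-x$. We may therefore remove these factors and assume
that $Q(0)Q(1)\neq0$. Let $z_1,\dots,z_n$ be the zeros of $Q$. By Lemma~\ref{L:jacobi}(d),
\[
\int\log|Q|\,d\mu=\log|\lead(Q)|+\sum_iu(z_i)\geq\tfrac12\log|Q(0)Q(1)|-n\lambda(\sigma).
\]
Since $|Q(0)Q(1)|\geq1$ and $\lambda(\sigma)<B$, the right side is at least $-Bn$, with equality only for $Q=\pm1$.
\end{proof}

We also record that, by Lemma~\ref{L:jacobi}(b) and (c),
\begin{equation}\label{E:frost}
2u(x)+\sigma\log(x(1-x))+I(\mu)\leq-V(\sigma)=-(2\sigma+\tfrac32)B\qquad(0\leq x\leq1).
\end{equation}

\begin{proof}[The proof of Theorem~\ref{T:main}]
Theorem~\ref{T:transfer} gives $\int\log|P|\,d\mu^{\otimes d}\geq-BM(P)$, which implies the bound for the maximum.
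Since $d\mu\leq2\,dx$, Jensen's inequality gives
\[
\int_{[0,1]^d}|P|\,dx\geq2^{-d}\int|P|\,d\mu^{\otimes d}\geq2^{-d}e^{-BM(P)}.
\]
As $\log2<B$, it follows that $\beta(P)<B$.
\smallskip

To see that $B$ is the supremum, consider the polynomials of Nair and Chudnovsky,
\[
P_n:=\prod_{i=1}^n\big(x_i(1-x_i)\big)^{\lceil\sigma n\rceil}\prod_{1\leq i<k\leq n}(x_i-x_k)^2,
\]
which are nonnegative on $[0,1]^n$. The first product adds at most $2\lceil\sigma n\rceil$ to each exponent. So Remark~\ref{R:vdm} shows that
\[
M(P_n)+n\leq(2\sigma+\tfrac32)n^2+O(n).
\]
For any $\eps>0$, Lemma~\ref{L:vdm}(a) and \eqref{E:frost} give, on $[0,1]^n$,
\begin{align*}
\log P_n&\leq n\sum_{i=1}^n\big[2u(x_i)+\sigma\log(x_i(1-x_i))+I(\mu)\big]+\eps n^2+C_\eps n\\
&\leq-(2\sigma+\tfrac32)Bn^2+\eps n^2+C_\eps n.
\end{align*}
Hence $\liminf_{n\to\infty}\beta(P_n)\geq B$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:weights}]
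Take $\nu=\mu$ in \eqref{E:cw}. By Lemmas~\ref{L:sigma} and~\ref{L:hyp},
\[
-\log c_w\leq I(\mu)-2\sum_i\alpha_i\int\log|Q_i|\,d\mu\leq(\tfrac32+2\alpha)B,
\]
that is, $B(w)\leq B$.
\smallskip

Suppose that equality holds. By Lemma~\ref{L:hyp}, $w(x)=x^{\gamma_0}(1-x)^{\gamma_1}$ on $[0,1]$, where $\gamma_0+\gamma_1=\alpha$.
Moreover, $\mu$ attains the infimum in \eqref{E:cw}. By Result~\ref{R:frostman} and continuity, $u+\log w$ is constant on the interval $K_\sigma$.
By Lemma~\ref{L:jacobi}(b), so is $u+\frac\sigma2\log(x(1-x))$. Therefore $\gamma_0=\gamma_1=\sigma/2$.
\smallskip

Conversely, let $w=(x(1-x))^{\sigma/2}$ on $[0,1]$. Comparing degrees in \eqref{E:weight} gives $\alpha=\sigma$. For any probability measure $\nu$ on $[0,1]$
of finite energy, Result~\ref{R:positive} and \eqref{E:frost} give
\[
I(\nu)-2\int\log w\,d\nu\geq-\int\big[2u+2\log w+I(\mu)\big]\,d\nu\geq(2\sigma+\tfrac32)B.
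\]
Hence $B(w)=B$.
\end{proof}

\section{Appendix: the monomials of a power}\label{S:appendix}

Here we show that, for the powers of a fixed polynomial, nothing is lost by passing from the monomials to the Newton polytope.
We use the following theorem of Duistermaat and van der Kallen.

\begin{result}[\cite{DvdK}]\label{R:dvdk}
If the Newton polytope of a complex Laurent polynomial $f$ in $d$ variables contains the origin, then $f^N$ has a nonzero constant term for some $N\geq1$.
\end{result}

\begin{proposition}\label{P:powers}
Let $Q\in\Z[x_1,\dots,x_d]$ be nonconstant. Then $m_j^\circ(Q^k)/k\to m_j(Q)$ as $k\to\infty$, for each $j$. Consequently,
\[
\lim_{k\to\infty}\frac{-\log\int_{[0,1]^d}Q^{2k}\,dx}{\sum_{j=1}^d\big(m_j^\circ(Q^{2k})+1\big)}
=\frac{-\log\max_{[0,1]^d}|Q|}{M(Q)}\leq B.
\]
\end{proposition}

\begin{proof}
Since $\Delta(Q^k)=k\Delta(Q)$, we have $m_j^\circ(Q^k)\leq k\,m_j(Q)$.
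For the reverse inequality, note that $m_j(Q)$ is the largest of the numbers $\max_{\ba\in\Delta(Q)}\min_{i\in T}a_i$ with $\#T=j$.
Each of these is the value of a linear program with rational data. So $a_{[j]}=m_j(Q)$ for some rational point $\ba\in\Delta(Q)$.
Choose $N_0\geq1$ with $N_0\ba\in\Z^d$, and apply Result~\ref{R:dvdk} to $x^{-N_0\ba}Q^{N_0}$.
We obtain a multiple $N$ of $N_0$ such that $x^{N\ba}$ has a nonzero coefficient $\gamma$ in $Q^N$.
\smallskip

For large $k$, let $q$ be the largest prime not exceeding $k/N$, and write $k=Nq+r$. By the prime number theorem, $r=o(k)$. We have
\[
Q^k\equiv Q(x_1^q,\dots,x_d^q)^N\,Q(x_1,\dots,x_d)^r\pmod q.
\]
When $k$ is large, $q\nmid\gamma$, the polynomial $Q^r$ is nonzero modulo $q$, and its degree in each variable is less than $q$.
Distinct pairs of monomials from the two factors then have distinct products. Thus $Q^k$ contains a monomial divisible by $x^{qN\ba}$, and
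$m_j^\circ(Q^k)\geq(k-r)\,m_j(Q)$. This proves the first assertion.
The second follows from Theorem~\ref{T:main}, because the $L^{2k}$ norms of $Q$ on the cube converge to its sup norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem{BS} A. Bazzanella and C. Sanna, \emph{Another factor of integer polynomials with minimal integrals}, arXiv:2604.15157.

\bibitem{BP} P. B. Borwein and I. E. Pritsker, \emph{The multivariate integer Chebyshev problem}, Constr. Approx. \textbf{30} (2009), 299--310.

\bibitem{BMQS} J. I. Burgos Gil, R. Menares, B. Qu and M. Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.

\bibitem{Chu} G. V. Chudnovsky, \emph{Number theoretic applications of polynomials with rational coefficients defined by extremality conditions}, Arithmetic and Geometry, Vol. I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 61--105.

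\bibitem{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. \textbf{326} (2003), 43--73.

\bibitem{DE} H. G. Diamond and P. Erd\H{o}s, \emph{On sharp elementary prime number estimates}, Enseign. Math. \textbf{26} (1980), 313--321.

\bibitem{DvdK} J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. \textbf{9} (1998), 221--231.

\bibitem{DFM} M. E. Dyer, A. M. Frieze and C. J. H. McDiarmid, \emph{On linear programs with random costs}, Math. Programming \textbf{35} (1986), 3--16.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{LL} N. Levenberg and M. Londhe, \emph{Equidistribution of the conjugates of algebraic units}, arXiv preprint, April 2025.

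\bibitem{Mon} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conf. Ser. in Math. \textbf{84}, Amer. Math. Soc., 1994.

\bibitem{Nair} M. Nair, \emph{A new method in elementary prime number theory}, J. London Math. Soc. (2) \textbf{25} (1982), 385--391.

\bibitem{NG} D. Niedbala Giraudin, \emph{New bounds for the integer Chebyshev constant of $[0,1]$}, arXiv:2610.00386.

\bibitem{OS} B. J. Orloski and N. Talebizadeh Sardari, \emph{Limiting distributions of conjugate algebraic integers}, arXiv:2302.02872.

\bibitem{Pri} I. E. Pritsker, \emph{The Gelfond--Schnirelman method in prime number theory}, Canad. J. Math. \textbf{57} (2005), 1080--1101; arXiv:1307.5361.

\bibitem{PriSmall} I. E. Pritsker, \emph{Small polynomials with integer coefficients}, J. Anal. Math. \textbf{96} (2005), 151--190.

\bibitem{PriETNA} I. E. Pritsker, \emph{Distribution of primes and a weighted energy problem}, Electron. Trans. Numer. Anal. \textbf{25} (2006), 259--277.

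\bibitem{QY} B. Qu and C. Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Grundlehren Math. Wiss. \textbf{316}, Springer, 1997.

\bibitem{Smith} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122.

\bibitem{Smyth} C. J. Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. \textbf{42} (1984), 663--681.

\bibitem{Tri} R. M. Trigub, \emph{Approximation of functions with Diophantine conditions by polynomials with integral coefficients} (Russian), Metric Questions of the Theory of Functions and Mappings, No. 2, Naukova Dumka, 1971, 267--333.

\bibitem{Zhang} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

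\end{thebibliography}

\end{document}
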